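# A SHORT PROOF OF THE PEREYRA–WARD THEOREMS ON PARAEXPONENTIALS AND MUCKENHOUPT WEIGHTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Pereyra and Ward proved that the $\lambda$-operation, $0\le\lambda\le1$, preserves the dyadic doubling classes $\mathbf{A}_p^d$, but need not preserve the reverse Hölder classes $\mathbf{RH}_p^d$. We give short proofs of both results. The first follows from a pointwise inequality, which also yields $[\omega_\lambda]_p\le[\omega]_p^\lambda$ for the $A_p$ constants. For the second we write down a two-valued weight $\omega$ such that $\omega_\lambda$ is not in $L^p$. The application to resolvents of dyadic paraproducts follows.

*Key words and phrases.* Muckenhoupt weights, reverse Hölder classes, paraexponentials, dyadic paraproducts.

## 1. INTRODUCTION

A weight is determined by the proportions in which each dyadic interval divides its mass between its two halves. Fefferman, Kenig and Pipher [FKP] used this to study Muckenhoupt weights through an infinite product, the *paraexponential*. For a weight $\omega$ of mean one on $(0,1]$ the product is

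$$(1.1)\qquad \omega=\prod_{I\in\mathcal D}(1+b_Ih_I),\qquad b_I=\frac{\langle\omega,h_I\rangle}{m_I\omega}.$$

Here $\mathcal D$ is the family of dyadic intervals, $h_I$ is the Haar function of $I$, and $m_I$ denotes the mean over $I$. The *$\lambda$-operation* replaces $\omega$ by

$$(1.2)\qquad \omega_\lambda=\prod_{I\in\mathcal D}(1+\lambda b_Ih_I).$$

It is the paraexponential counterpart of the power $\omega\mapsto\omega^\lambda$, which preserves both $\mathbf{RH}_p^d$ and $\mathbf{A}_p^d$ when $0\le\lambda\le1$. Pereyra and Ward [PW] showed that the analogy fails for the first family of classes and holds for the second.

**Theorem 1.1 (Pereyra, Ward).** *Let $1<p<\infty$. Then $\omega_\lambda\notin\mathbf{RH}_p^d$ for some $\omega\in\mathbf{RH}_p^d$ and some $\lambda\in(0,1)$.*

Pereyra had earlier found examples for $p>(1-\log2)^{-1}$; see the account in [PW]. The only earlier proof we know for all $p$ is that of [PW]. It first characterizes $\mathbf{RH}_p^d$ among weights whose mass proportions repeat with period $n$ towards the origin. It then locates an example by maximizing a polynomial along a family of segments in the $n$-cube.

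We keep from [PW] the idea of a pattern that repeats every $n$ scales, but we prescribe the values of the weight rather than its proportions. Our weight takes two positive values, so it obviously lies in every reverse Hölder class, and one telescoping product shows that $\omega_\lambda\notin L^p$. Neither the characterization nor the maximization is needed.

**Theorem 1.2 (Pereyra, Ward).** *If $1\le p\le\infty$ and $0\le\lambda\le1$, then the $\lambda$-operation maps $\mathbf{A}_p^d$ into itself.*

The proof in [PW] rests on the characterization of $\mathbf{A}_\infty^d$ by a Carleson condition [FKP], on Buckley's summation condition for $\mathbf{A}_p^d$ [B], and on a lemma about products proved by expanding them in symmetric functions. We use none of these. We apply the inequality $1-\lambda+\lambda a\ge a^\lambda$ to each factor of (1.2) and check the definition of $\mathbf{A}_p^d$ directly, for all $p$ at once. This comparison is a familiar device in the study of uniform integrability of exponential martingales; see [LM] and [S, Section 2].

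Theorem 1.1 has a consequence for the dyadic paraproduct

$$(1.3)\qquad \pi_bf=\sum_{I\in\mathcal D}(m_If)\,b_Ih_I,\qquad b=\sum_{I\in\mathcal D}b_Ih_I.$$

When $b\in\mathbf{BMO}^d$ and $1<p<\infty$, this operator is bounded on $L_o^p$, the space of functions in $L^p(0,1]$ with mean zero. We quote the following result of Pereyra [P] in the form given in [PW]. It is used only for Theorem 1.4.

**Theorem 1.3 (Pereyra).** *Suppose that $1<p<\infty$, $b\in\mathbf{BMO}^d$, $\lambda\in\mathbb R$, and $\sup_I\|\lambda b_Ih_I\|_\infty<1$. Then $\mathrm{Id}-\lambda\pi_b$ has a bounded inverse on $L_o^p$ exactly when the product (1.2) lies in $\mathbf{RH}_p^d$.*

**Theorem 1.4 (Pereyra, Ward).** *Let $1<p<\infty$. There are $b\in\mathbf{BMO}^d$ with $\sup_I\|b_Ih_I\|_\infty<1$, and $\lambda\in(0,1)$, such that on $L_o^p$ the operator $\mathrm{Id}-\pi_b$ has a bounded inverse while $\mathrm{Id}-\lambda\pi_b$ is not invertible.*

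Section 2 fixes the notation. Theorem 1.2 is proved in Section 3, and Theorems 1.1 and 1.4 in Section 4.

## 2. PRELIMINARIES

We work on $J_0=(0,1]$, to which any other interval reduces by an affine change of variable. The family $\mathcal D$ consists of the intervals $(j2^{-k},(j+1)2^{-k}]\subseteq J_0$, and $\mathcal D(I)$ consists of those contained in $I$. For $I\ne J_0$ we write $\widetilde I$ for the dyadic parent of $I$. The function $h_I$ equals $|I|^{-1/2}$ on the right half of $I$, equals $-|I|^{-1/2}$ on the left half, and vanishes elsewhere. Membership of $b=\sum b_Ih_I$ in $\mathbf{BMO}^d$ means that $\sum_{I\in\mathcal D(J)}b_I^2\le C|J|$ for all $J\in\mathcal D$.

### 2.1. Dyadic weights.

By a weight we mean an almost everywhere positive function on $J_0$ with integral one. Given a weight $\omega$, put

$$a_I=\frac{m_I\omega}{m_{\widetilde I}\,\omega},\qquad I\in\mathcal D,\ I\neq J_0.$$

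The ratios belonging to the two halves of an interval add up to $2$, so $0<a_I<2$. The weight is *dyadic doubling* if $\inf_Ia_I>0$. For $1<p<\infty$, the class $\mathbf{RH}_p^d$ consists of the dyadic doubling weights with $(m_I(\omega^p))^{1/p}\le C\,m_I\omega$ for all $I\in\mathcal D$.

To treat the $A_p$ conditions together, fix $p\in[1,\infty]$, and for positive integrable $f$ set

$$M_If=\begin{cases}\operatorname{ess\,inf}_If,&p=1,\\[2pt] \big(m_I(f^{-1/(p-1)})\big)^{-(p-1)},&1<p<\infty,\\[2pt] \exp(m_I\log f),&p=\infty.\end{cases}$$

The class $\mathbf{A}_p^d$ consists of the dyadic doubling weights with

$$[\omega]_p:=\sup_{I\in\mathcal D}\frac{m_I\omega}{M_I\omega}<\infty.$$

The mean $M_If$ is increasing in $f$ and homogeneous of degree one. By Jensen's inequality,

$$(2.1)\qquad M_If\le m_If,\qquad M_I(f^\lambda)\ge(M_If)^\lambda\quad\text{for }0\le\lambda\le1.$$

### 2.2. The $\lambda$-operation.

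Let $0\le\lambda\le1$. On $I$ we have $\langle\omega,h_{\widetilde I}\rangle h_{\widetilde I}=m_I\omega-m_{\widetilde I}\,\omega$, that is, $b_{\widetilde I}h_{\widetilde I}=a_I-1$. Hence the partial product of (1.2) over intervals longer than $2^{-k}$ is constant on each dyadic $I$ of length $2^{-k}$, with value

$$(2.2)\qquad P_I=\prod_{K\in\mathcal D,\ I\subseteq K\subsetneq J_0}(1-\lambda+\lambda a_K).$$

The number $P_I$ is the average of the corresponding numbers for the two halves of $I$. Thus the partial products form a positive martingale and converge almost everywhere. Their limit is $\omega_\lambda$, and Fatou's lemma gives

$$(2.3)\qquad m_I\omega_\lambda\le P_I,\qquad I\in\mathcal D.$$

## 3. THE THEOREM FOR $\mathbf{A}_p^d$ WEIGHTS

We prove Theorem 1.2 with an explicit constant.

**Theorem 3.1.** *Let $1\le p\le\infty$, $0\le\lambda\le1$ and $\omega\in\mathbf{A}_p^d$. Then $\omega_\lambda\in\mathbf{A}_p^d$, and $[\omega_\lambda]_p\le[\omega]_p^\lambda$.*

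**Proof:** Fix $I\in\mathcal D$. Concavity of the logarithm gives $1-\lambda+\lambda a\ge a^\lambda$ for $a>0$. So for $L\in\mathcal D(I)$,

$$\frac{P_L}{P_I}\ge\prod_{L\subseteq K\subsetneq I}a_K^\lambda=\Big(\frac{m_L\omega}{m_I\omega}\Big)^\lambda.$$

Let $L$ shrink to a point. By the Lebesgue differentiation theorem,

$$(3.1)\qquad \omega_\lambda\ge P_I\Big(\frac{\omega}{m_I\omega}\Big)^\lambda\qquad\text{a.e. on }I.$$

Apply $M_I$ to both sides, and use (2.1) and (2.3):

$$(3.2)\qquad [\omega]_p^{-\lambda}P_I\le M_I\omega_\lambda\le m_I\omega_\lambda\le P_I.$$

This proves $[\omega_\lambda]_p\le[\omega]_p^\lambda$. It also proves that $\omega_\lambda$ is dyadic doubling, since

$$\frac{m_I\omega_\lambda}{m_{\widetilde I}\,\omega_\lambda}\ge[\omega]_p^{-\lambda}\frac{P_I}{P_{\widetilde I}}\ge[\omega]_p^{-\lambda}a_I^\lambda.$$

Finally, by (3.2) the partial products are at most $[\omega]_p^\lambda$ times the dyadic averages of the integrable function $\omega_\lambda$. They are therefore uniformly integrable, and so $\omega_\lambda$ has integral one. $\square$

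## 4. EXAMPLES IN $\mathbf{RH}_p^d$

The next result contains Theorem 1.1, since $2^{1/p}-1<1$ and $\mathbf{RH}_p^d\subset L^p$.

**Theorem 4.1.** *Let $1<p<\infty$ and $2^{1/p}-1<\lambda<1$. There is a two-valued weight $\omega$, lying in $\mathbf{RH}_q^d$ for every $1<q<\infty$, such that $\omega_\lambda\notin L^p$.*

**Proof:** Write $J_k=(0,2^{-k}]$ and $I_k=(2^{-k},2^{-k+1}]$. Since $1+\lambda>2^{1/p}$, we can fix $n\ge2$ with

$$(4.1)\qquad \tfrac12(1-\lambda)(1+\lambda)^{n-1}\ge2^{n/p}.$$

Define

$$(4.2)\qquad \omega=\frac12\Big(1+\frac{\chi_E}{|E|}\Big),\qquad E=I_n\cup I_{2n}\cup I_{3n}\cup\cdots.$$

This function has integral one and takes two positive values. It is therefore a dyadic doubling weight and lies in every $\mathbf{RH}_q^d$.

We have $\omega(2^{-n}x)=\omega(x)$ on $J_0$, so $a_{2^{-n}K}=a_K$ for all dyadic $K\ne J_0$. By (2.2), $P_{2^{-n}I}=P_{J_n}P_I$ for all $I\in\mathcal D$, and hence

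$$(4.3)\qquad \omega_\lambda(2^{-n}x)=\rho\,\omega_\lambda(x),\qquad \rho=P_{J_n}=\prod_{k=1}^n(1-\lambda+\lambda a_{J_k}).$$

The last factor of $\rho$ is at least $1-\lambda$. For the other factors use $1-\lambda+\lambda a\ge\frac{1+\lambda}2\,a$, which holds because $a\le2$. The product $a_{J_1}\cdots a_{J_{n-1}}$ telescopes to $m_{J_{n-1}}\omega$, and this equals $\frac12(1+2^{n-1})$ because $E\subset J_{n-1}$. Thus, by (4.1),

$$(4.4)\qquad \rho\ge(1-\lambda)\Big(\frac{1+\lambda}2\Big)^{n-1}\,\frac{1+2^{n-1}}2\ge2^{n/p}.$$

On $I_1$ we have $\omega=1/2$, so $\omega_\lambda=1-\lambda/2$ there. By (4.3), $\omega_\lambda=(1-\lambda/2)\rho^j$ on $I_{jn+1}$, an interval of length $2^{-jn-1}$. Therefore

$$\int_0^1\omega_\lambda^p\ge\frac12\Big(1-\frac\lambda2\Big)^p\sum_{j=0}^\infty\big(2^{-n}\rho^p\big)^j=\infty.\qquad\square$$

*Remark* 4.2. Along $J_0\supset J_1\supset\cdots$ the mean of $\omega$ roughly doubles $n-1$ times and then falls back to $1$ in a single step. The $\lambda$-operation turns a doubling into a factor $1+\lambda$. It turns the fall, however steep, into a factor of at least $1-\lambda$, which no longer cancels the growth.

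**Proof of Theorem 1.4:** Take $\lambda$ and $\omega$ as in the preceding proof, and define $b_I$ by (1.1). On the two halves of $I$ the function $1+b_Ih_I$ takes the values $1\pm\|b_Ih_I\|_\infty$, so

$$\|b_Ih_I\|_\infty\le1-\inf_Ka_K<1.$$

In particular $b_I^2\le|I|$. Moreover $b_I=0$ unless $I$ is one of the $J_k$, because $\omega$ is constant on every other dyadic interval. Hence $\sum_{I\in\mathcal D(J)}b_I^2\le2|J|$ for all $J\in\mathcal D$, and $b=\sum b_Ih_I$ is in $\mathbf{BMO}^d$.

By Theorems 1.3 and 4.1, $\mathrm{Id}-\pi_b$ has a bounded inverse on $L_o^p$ and $\mathrm{Id}-\lambda\pi_b$ does not. By the open mapping theorem, the latter operator is not a bijection of $L_o^p$. $\square$
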